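\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.2cm,bottom=2.2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}

\title{The semiclassical measures of quantized parabolic symplectic maps of the torus in every dimension}
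\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the semiclassical measures of the quantized map $(x,\xi)\mapsto(x+B\xi,\xi)$ of $\T^{2d}$, for every $d$ and every symmetric integer matrix $B$. For $B\neq0$ this was known only when $d=1$. They are countable sums of explicit measures, attached to sets of lattice points on spheres of the form $Q=\sprod{B\cdot}{\cdot}$ and subject to a system of congruences. We deduce that the smallest dimension of a quantum limit is $d-r$, where $r$ is the isotropy index of $Q$ over $\Q$. In particular, all quantum limits are absolutely continuous if and only if $Q$ is anisotropic over $\Q$, and in that case they charge every open set uniformly. We also prove that the periodic matrices are the only symplectic integer matrices for which every invariant measure is semiclassical.
\end{abstract}

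\section{Introduction}

Which invariant measures of a classical map are seen by the eigenvectors of its quantization? For the quantized linear maps of the torus of Hannay and Berry \cite{HB80}, most of the literature concerns ergodic matrices, for which there are examples and constraints but no classification \cite{FND03,FN04,Riv11,DJ24}. Ferrari-Dominguez \cite{FD26} recently answered the question in two non-ergodic cases: periodic matrices in any dimension, and matrices of trace $2$ on $\T^2$. For parabolic matrices in higher dimension, that paper gives a partial quantum ergodicity theorem, several examples and a bound on Fourier coefficients.

In this article we extend the classification to all parabolic matrices in all dimensions, and use it to find how singular their quantum limits can be. We also prove the converse of the theorem on periodic matrices.

\subsection{Quantum maps and their semiclassical measures}

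We keep the setting of \cite{FD26}, which is recalled in Section \ref{sec_quant}. A matrix $A\in\Sp_{2d}(\Z)$ is quantized by unitary operators $M_N(A)$ on spaces $\CH_N(\theta)$ of dimension $N^d$. Here $\theta\in\T^{2d}$ is any angle for which the space is preserved. A probability measure $\mu$ on $\T^{2d}$ is a \textit{semiclassical measure} of $A$ if there are integers $N_n\to\infty$ and normed eigenvectors $\psi_n\in\CH_{N_n}(\theta_n)$ of $M_{N_n}(A)$ such that
\[
\sprod{\Op^w_{N_n}(f)\psi_n}{\psi_n}\longrightarrow\int f\,d\mu\qquad\text{for all }f\in C^\infty(\T^{2d}).
\]
These measures form a weak-star compact set $\SM(A)$, contained in the set $\mathcal P_A(\T^{2d})$ of invariant probability measures \cite[lem.~3.3]{FD26}. Their projections on the position variable $x$ are the \textit{quantum limits} of $A$.

\subsection{The elliptic case and its converse}

If $A$ is elliptic, that is of finite order, then $\SM(A)=\mathcal P_A(\T^{2d})$ by \cite[thm.~1.1]{FD26}. This never happens otherwise.

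\begin{theorem}\label{thm_atoms}
Let $A\in\Sp_{2d}(\Z)$ have infinite order and let $\mu\in\SM(A)$. The atoms of $\mu$ have total mass at most $1/2$. If all the eigenvalues of $A$ have modulus one, then $\mu$ has no atom. Consequently, a matrix $A\in\Sp_{2d}(\Z)$ satisfies $\SM(A)=\mathcal P_A(\T^{2d})$ if and only if it is elliptic.
\end{theorem}

A first bound on the atoms, for ergodic matrices, is due to Bonechi and De Bi\`evre \cite{BD03}. Faure and Nonnenmacher \cite[thm.~1.1 and sec.~5.3]{FN04} obtained the constant $1/2$ for hyperbolic matrices on $\T^2$, where it is attained \cite{FND03}, and for ergodic matrices satisfying an irreducibility and a diagonalizability condition. For these matrices they prove more, since they bound the atomic mass by the mass of the Lebesgue component. We borrow from these papers the idea of using the exact Egorov theorem up to the time when $\norm{A^t}$ is of order $N$.

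\subsection{The parabolic case}

Let $B\in\Sym_d(\Z)$, possibly singular, and let $\beta\in\Z^d$ be its diagonal. We set
\[
P_B=\begin{pmatrix}I&B\\0&I\end{pmatrix}\qquad\text{and}\qquad Q(y)=\sprod{By}{y}.
\]

\subsubsection{Classification of the semiclassical measures}

The statement needs three definitions.

\medskip\noindent\textbf{Clusters.} A nonempty set $S\subset\Z^d$ is a \textit{cluster} if it lies on a sphere of $Q$, that is if
\[
Z_S=\{c\in\R^d \mid m\mapsto Q(m+c)\text{ is constant on }S\}
\]
is nonempty. Then $Z_S$ is a rational affine subspace, with direction
\[
W_S=\{w\in\R^d\mid \sprod{Bw}{m-m'}=0\text{ for all }m,m'\in S\}.
\]
The squared radius $R_S(c)=Q(m+c)$, where $m\in S$, is a polynomial function on $Z_S$ whose quadratic part is $Q|_{W_S}$. Its degree, which is $0$, $1$ or $2$, is the \textit{degree} of $S$. We call $S$ \textit{isolated} if $R_S$ is injective. This happens in two cases: either $Z_S$ is a point, or $Z_S$ is a line and $S$ has degree $1$. In the second case we denote by $w_S\in\R^d$ the derivative of the affine map $R_S^{-1}$.

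\medskip\noindent\textbf{Measures carried by a cluster.} Let $\Gamma_S=\{v\in\Z^d\mid S+v=S\}$. An \textit{$S$-kernel} is a family $(K_{m,m'})_{m,m'\in\Z^d}$ of complex measures on $\T^d$ with the following properties:
\begin{itemize}
\item $K_{m,m'}=0$ unless $m,m'\in S$, and $K_{m+v,m'+v}=K_{m,m'}$ for $v\in\Gamma_S$;
\item the matrix $(K_{m,m'}(Y))$ is positive semidefinite for every Borel set $Y$;
\item the measure $\lambda=\sum_{m\in\Z^d/\Gamma_S}K_{m,m}$ is finite.
\end{itemize}
Write $e(t)=e^{2\pi it}$. By Lemma \ref{lem_approx} below, the formula
\begin{equation}\label{eq_Smeasure}
\int e(\sprod{l}{x})g(\xi)\,d\mu=\sum_{m\in\Z^d/\Gamma_S}\int g\,dK_{m,m+l}\qquad(l\in\Z^d,\ g\in C(\T^d))
\end{equation}
defines a positive measure $\mu$ on $\T^{2d}$, which we call an \textit{$S$-measure}. Its projection on $\xi$ is $\lambda$. When $S$ is finite, this is simply $\mu=\sum_{m,m'\in S}e(\sprod{m-m'}{x})\Leb_x\otimes K_{m,m'}$.

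\medskip\noindent\textbf{Compatibility.} A \textit{level set of level $N\ge1$} is a nonempty set
\[
\Sigma=\{k\in\vartheta+\Z^d\mid Q(k)-E\in2N\Z\},\qquad\text{where }E\in\Q,\ \vartheta\in\Q^d,\ B\vartheta+\tfrac N2\beta\in\Z^d.
\]
Consider finitely many pairs $(S_j,\xi_j)$, each made of a cluster and a point of $\T^d$. They are \textit{compatible} if there are a level set $\Sigma$ of some level $N$, vectors $k_j\in\Q^d$ and $c_j\in Z_{S_j}$, and a number $\rho\in\R$ such that, for all $j$,
\begin{equation}\label{eq_compatible}
k_j+S_j\subset\Sigma,\qquad \xi_j=\frac{k_j-c_j}{N}\bmod\Z^d,\qquad R_{S_j}(c_j)=\rho\ \text{ if }\deg S_j\le1 .
\end{equation}
An infinite family is compatible if all its finite subfamilies are. No limit is involved in \eqref{eq_compatible}: one value of $N$ is enough, and it may be $N=1$.

\begin{theorem}\label{thm_main}
Let $d\ge1$ and $B\in\Sym_d(\Z)$. A probability measure $\mu$ on $\T^{2d}$ belongs to $\SM(P_B)$ if and only if it can be written
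\[
\mu=\sum_{i\in\mathcal I}\mu_i+\sum_{j\in\mathcal J}|u_j(x)|^2\Leb_x\otimes\,\delta_{\xi_j},
\]
where $\mathcal I$ and $\mathcal J$ are disjoint and at most countable, and the following conditions hold.
\begin{enumerate}
\item[(i)] Each $\mu_i$ is a nonzero $S_i$-measure for a non-isolated cluster $S_i$. Each $u_j\in L^2(\T^d)$ has its spectrum in an isolated cluster $S_j$.
\item[(ii)] Let $\lambda_i$ be the projection of $\mu_i$ on $\xi$. The pairs $(S_i,\xi)$ with $i\in\mathcal I$, $\xi\in\supp\lambda_i$, together with the pairs $(S_j,\xi_j)$ with $j\in\mathcal J$, form a compatible family.
\item[(iii)] The points $\xi_j$ are distinct, with one exception: if no cluster of the family has degree $0$, then $\xi_j=\xi_{j'}$ is allowed when $w_{S_j}\ne w_{S_{j'}}$.
\end{enumerate}
\end{theorem}

The statement is simpler when $Q$ is anisotropic over $\Q$. Then $\Gamma_S=0$ for every cluster. A cluster contained in an affine hyperplane has degree $2$, and any other cluster is isolated of degree $0$. So the $u_j$ live on spheres of one common radius, and the $\xi_j$ are distinct. If $Q$ is definite, all clusters are moreover finite. For $d=1$ one recovers \cite[thm.~1.2]{FD26}, see Remark \ref{rem_d1}. The congruences hidden in the inclusions $k_j+S_j\subset\Sigma$ cannot be dispensed with, see Remark \ref{rem_congruence}.

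Grouping frequencies into clusters goes back to the work of Bourgain and Jakobson \cite{Jak97} on the Laplacian, and operator-valued measures were used in that setting by Anantharaman and Maci\`a \cite{AM14}. The observation that congruences modulo large $N$ force equations in characteristic zero is made in \cite{FD26}. To prove necessity we record the level set as seen from a random frequency, in the spirit of local weak convergence \cite{BS01}, and show that only countably many sets occur in the limit. To prove sufficiency we turn one solution of \eqref{eq_compatible} into solutions of arbitrarily large level.

\begin{remark}
Theorem \ref{thm_main} describes $\SM(A)$ for every $A\in\Sp_{2d}(\Z)$ with $(A-I)^2=0$. Indeed, the image of $A-I$ is isotropic and its symplectic orthogonal is $\ker(A-I)$, so some rational Lagrangian lies between them. Since $\Sp_{2d}(\Z)$ is transitive on rational Lagrangians, $A=CP_BC^{-1}$ for some $B$ and some $C\in\Sp_{2d}(\Z)$. Then $\SM(A)=C_\#\SM(P_B)$ by \cite[lem.~3.3]{FD26}.
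\end{remark}

\subsubsection{Regularity of the quantum limits}

Let $r$ be the isotropy index of $Q$ over $\Q$, that is the largest dimension of a subspace of $\Q^d$ on which $Q$ vanishes.

\begin{theorem}\label{thm_regularity}
Let $B\in\Sym_d(\Z)$.
\begin{enumerate}
\item Every quantum limit of $P_B$ vanishes on the Borel sets of zero $(d-r)$-dimensional Hausdorff measure. The Haar measure of some subtorus of dimension $d-r$ is a quantum limit. In particular, all quantum limits are absolutely continuous if and only if $Q$ is anisotropic over $\Q$.
\item If $Q$ is anisotropic over $\Q$ and $\omega\subset\T^d$ is open and nonempty, there is $c>0$ such that $\nu(\omega)\ge c$ for every quantum limit $\nu$ of $P_B$.
\end{enumerate}
\end{theorem}

For anisotropic $Q$ and $d\ge2$, the previous result was a bound on sums of Fourier coefficients, which excludes the Dirac mass $\delta_0$ \cite[thm.~1.7, cor.~1.3]{FD26}. Quantum limits carried by subtori were built for $P_{2B}$ in \cite[thm.~1.6]{FD26}, and Theorem \ref{thm_regularity} shows that their dimension cannot be lowered.

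For the Laplacian on $\T^d$, absolute continuity is due to Bourgain \cite{Jak97}, and lower bounds on open sets are proved in \cite{Jaf90,AM14}. Integrable Hamiltonians with definite Hessian are treated in \cite{AFM15}. In our setting the frequencies lie on a sphere only modulo $N$, and $Q$ may be indefinite, as is $\xi_1^2-2\xi_2^2$.

\subsubsection{Explicit families}

The level $N=1$ already gives many measures. The vector $\beta$ is orthogonal to the kernel of $B$ modulo $2$, because $Q(m)\equiv\sprod{\beta}{m}\pmod 2$. It therefore lies in the image of $B$ modulo $2$, and we can fix $\vartheta_1\in\frac12\Z^d$ with $B\vartheta_1+\beta/2\in\Z^d$.

\begin{corollary}\label{cor_examples}
Let $B\in\Sym_d(\Z)$.
\begin{enumerate}
\item Let $\rho\in\R$ and let $(c_j)$ be countably many points of $\R^d$, distinct modulo $\Z^d$. Let $u_j\in L^2(\T^d)$ have its spectrum in $\{m\mid Q(m+c_j)=\rho\}$, with $\sum_j\norm{u_j}^2=1$. Then $\sum_j|u_j|^2\Leb_x\otimes\,\delta_{\vartheta_1-c_j}\in\SM(P_B)$.
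\item If $d\ge2$ and $\det B\ne0$, every real function $f$ with $\widehat f(0)=1$ and $\sum_{m\ne0}|\widehat f(m)|\le1$ is the density of a quantum limit.
\item If $d=2$ and $Q$ is definite, every quantum limit has an absolutely convergent Fourier series.
\end{enumerate}
\end{corollary}

The second point strengthens \cite[thm.~1.5]{FD26}, which provides one quantum limit of $P_{2B}$ with positive Fourier coefficients. With the third point, it shows that the quantum limits of a definite binary form span exactly the Wiener algebra. By contrast, those of the Laplacian on $\T^2$ are trigonometric polynomials \cite{Jak97}.

\paragraph{Structure of the paper.} Section \ref{sec_quant} recalls the quantization, and Section \ref{sec_measures} studies $S$-measures. Theorem \ref{thm_atoms} is proved in Section \ref{sec_atoms}. Section \ref{sec_arith} contains a lemma on quadratic congruences. Theorems \ref{thm_main} and \ref{thm_regularity} and Corollary \ref{cor_examples} are proved in Section \ref{sec_parabolic}.

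\paragraph{Notations and conventions.} We write $\T=\R/\Z$ and $\sigma((x,\xi),(x',\xi'))=\sprod{\xi}{x'}-\sprod{x}{\xi'}$. The \textit{spectrum} of $u=\sum_m\widehat u(m)e(\sprod{m}{\cdot})$ is the support of $\widehat u$. For real numbers, $a\equiv b\pmod{2N}$ means $a-b\in2N\Z$. Limits of measures are weak-star limits.

\section{Quantization on the torus}\label{sec_quant}

The facts in this section are standard. We refer to \cite[sec.~2, lem.~6.1 and 6.2]{FD26}, up to the signs used to label the angles.

Let $h=(2\pi N)^{-1}$. An angle $\theta$ amounts to a coset $\vartheta+\Z^d$ in $\R^d$ and a unitary character $\chi$ of $\Z^d$. The space $\CH_N(\theta)$ consists of the distributions
\[
\psi=\sum_{k\in\vartheta+\Z^d}a(k)e(\sprod{k}{\cdot})\qquad\text{with}\quad a(k+Nz)=\chi(z)a(k)\quad(z\in\Z^d).
\]
Its norm is given by $\norm\psi^2=\sum_{k\bmod N}|a(k)|^2$, the sum being over $(\vartheta+\Z^d)/N\Z^d$. For $n=(l,l')\in\Z^{2d}$, the operator $T(n)=\Op^w_N(e(\sprod{n}{\cdot}))$ is the unitary operator
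\[
(T(n)a)(k)=e(\sprod{l'}{k-l/2}/N)\,a(k-l).
\]
With $C=A^T$, the commutation relations and the exact Egorov theorem read
\begin{equation}\label{eq_egorov}
T(n)T(n')=e(\sigma(n,n')/N)\,T(n')T(n),\qquad M_N(A)^{-t}\,T(n)\,M_N(A)^t=T(C^tn).
\end{equation}
Real symbols give self-adjoint operators. For smooth $f$ and $g$ we have, uniformly in $\theta$,
\begin{equation}\label{eq_calculus}
\norm{\Op^w_N(f)}\le\norm f_\infty+o(1),\qquad\norm{\Op^w_N(f)\Op^w_N(g)-\Op^w_N(fg)}=o(1).
\end{equation}

Up to a constant phase, $M_N(P_B)$ multiplies $a(k)$ by $e(-Q(k)/2N)$. It preserves $\CH_N(\theta)$ when this multiplier is $N\Z^d$-periodic, which means that $B\vartheta+\frac N2\beta\in\Z^d$. In particular, a level set of level $N$ is $N\Z^d$-periodic, and $2Bk\in\Z^d$ for all $k\in\vartheta+\Z^d$.

\begin{lemma}\label{lem_model}
A probability measure $\mu$ belongs to $\SM(P_B)$ if and only if there are level sets $\Sigma_n\subset\vartheta_n+\Z^d$ of levels $N_n\to\infty$, and functions $a_n$ as above, of norm one and supported in $\Sigma_n$, such that
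\begin{equation}\label{eq_model}
\int e(\sprod{l}{x})g(\xi)\,d\mu=\lim_{n\to\infty}\sum_{k\bmod N_n}a_n(k)\overline{a_n(k+l)}\,g(k/N_n)\qquad(l\in\Z^d,\ g\in C(\T^d)).
\end{equation}
\end{lemma}

\begin{proof}
A nonzero vector is an eigenvector if and only if $Q$ is constant modulo $2N$ on the support of $a$. For $g=e(\sprod{l'}{\cdot})$, the sum in \eqref{eq_model} is $\sprod{T(l,l')\psi_n}{\psi_n}$ up to a phase tending to $1$. The sum is bounded by $\norm g_\infty$, so the formula extends to continuous $g$. Finally, $\vartheta_n$ may be taken rational. Indeed $B\vartheta_n\in\Q^d$, so $\vartheta_n$ becomes rational after a translation by a vector of $\ker B$ of length at most $1$. This translation changes neither the values of $Q$ nor the limit.
\end{proof}

\section{Measures carried by a cluster}\label{sec_measures}

In this section $S$ is a cluster, $\Gamma=\Gamma_S$ and $K$ is an $S$-kernel. By positivity,
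\begin{equation}\label{eq_domination}
|K_{m,m'}|\le\tfrac12(K_{m,m}+K_{m',m'}),
\end{equation}
so the series in \eqref{eq_Smeasure} converges absolutely. If $v\in\Gamma$, $m\in S$ and $c\in Z_S$, the polynomial $t\mapsto Q(m+c+tv)$ is constant on $\Z$, so $Q(v)=0$. Hence $\Gamma$ has rank at most $r$.

\begin{lemma}\label{lem_approx}
Formula \eqref{eq_Smeasure} defines a positive measure $\mu$. It is a limit of finite sums of measures $|u|^2\Leb_x\otimes\,\delta_\xi$, where $u$ is a trigonometric polynomial with spectrum in $S$ and $\xi\in\supp\lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closure of the set of these finite sums. For a finite set $F\subset S$, put
\[
\mu_F=\sum_{m,m'\in F}e(\sprod{m-m'}{x})\Leb_x\otimes K_{m,m'}.
\]
Cut $\supp\lambda$ into finitely many Borel sets $Y$ of small diameter, and replace the restriction of $K$ to $Y$ by $K(Y)\delta_{\xi_Y}$ with $\xi_Y\in Y$. Each matrix $(K_{m,m'}(Y))_{m,m'\in F}$ is a finite sum of matrices $(b_m\overline{b_{m'}})$. Letting the diameters go to zero gives $\mu_F\in\mathcal C$.

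Now take $F=G+\Phi$, where $G\subset S$ is a finite set of points distinct modulo $\Gamma$ and $\Phi$ is a large cube in the lattice $\Gamma$. Then
\[
\frac1{|\Phi|}\int e(\sprod{l}{x})g(\xi)\,d\mu_F=\sum_{m\in G}\frac{|\{v\in\Phi\mid m+l+v\in F\}|}{|\Phi|}\int g\,dK_{m,m+l}.
\]
As $\Phi$ grows, the ratio tends to $1$ if $m+l\in G+\Gamma$, and it is $0$ otherwise. We then let $G$ increase to a system of representatives of $S/\Gamma$, and obtain the right-hand side of \eqref{eq_Smeasure} by dominated convergence. All these measures are positive, with mass at most $\lambda(\T^d)$. They therefore converge to an element of $\mathcal C$ satisfying \eqref{eq_Smeasure}.
\end{proof}

\begin{lemma}\label{lem_dimension}
The projection $\nu$ of an $S$-measure on $x$ vanishes on the Borel sets of zero $(d-r)$-dimensional Hausdorff measure. If $\Gamma=0$, then $\nu$ is a countable sum of measures $|u|^2\Leb$, where $u\in L^2(\T^d)$ has its spectrum in $S$.
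\end{lemma}

\begin{proof}
If $\Gamma=0$, the matrix $(K_{m,m'}(\T^d))$ is a positive trace class operator on $\ell^2(S)$. Diagonalizing it gives the second statement.

In general, write $K_{m,m'}(\T^d)=\sprod{\varphi(m)}{\varphi(m')}$, where the vectors $\varphi(m)$ span a dense subspace of a Hilbert space $H$. Since $K$ is $\Gamma$-invariant, there is a unitary representation $U$ of $\Gamma$ on $H$ with $\varphi(m+v)=U_v\varphi(m)$. Consider the Hilbert space of all maps $\phi:\Z^d\to H$ satisfying $\phi(m+v)=U_v\phi(m)$ and $\sum_{m\in\Z^d/\Gamma}\norm{\phi(m)}^2<\infty$. The group $\Z^d$ acts unitarily on it by $V_l\phi=\phi(\cdot-l)$. Let $\Pi$ be the projection-valued measure on $\T^d$ with $V_l=\int e(\sprod{l}{x})\,d\Pi(x)$. Formula \eqref{eq_Smeasure} gives $\int e(\sprod{l}{x})\,d\nu=\sprod{V_l\varphi}{\varphi}$, so $\nu(Y)=\norm{\Pi(Y)\varphi}^2$.

Write $\varphi=\sum_X\varphi_X$, where $\varphi_X$ is the restriction of $\varphi$ to the coset $X\in\Z^d/\Gamma$. We have $\sprod{V_l\varphi_X}{\varphi_X}=0$ for $l\notin\Gamma$. So the measure $\nu_X=\norm{\Pi(\cdot)\varphi_X}^2$ is invariant under the closed subgroup $\Gamma^\perp=\{x\in\T^d\mid\sprod{v}{x}\in\Z\text{ for }v\in\Gamma\}$, which has dimension at least $d-r$.

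Let $Y$ have zero $(d-r)$-dimensional Hausdorff measure. Every translate of $Y$ meets $\Gamma^\perp$ in a set of zero Haar measure, so $\nu_X(Y)=0$ by Fubini's theorem. Thus $\Pi(Y)\varphi_X=0$ for every $X$, and $\nu(Y)=0$.
\end{proof}

The next lemma is only needed for indefinite forms. Its proof is a variant of the compactness-uniqueness argument of \cite{BLR92}.

\begin{lemma}\label{lem_uc}
Suppose that $Q$ is anisotropic over $\Q$. Let $u\ne0$ be a distribution on $\T^d$ with bounded Fourier coefficients, whose spectrum is a cluster. Then $u$ does not vanish on any nonempty open set.
\end{lemma}

\begin{proof}
Take a counterexample $u$, with spectrum $S$, for which the real span $V$ of $S-S$ has minimal dimension. The set $S$ is infinite, since trigonometric polynomials are analytic. For some $\delta>0$, the translates $u(\cdot+y)$ with $|y|<\delta$ all vanish on one nonempty open set $\omega$. They span an infinite-dimensional space, because the characters $y\mapsto e(\sprod{m}{y})$ are linearly independent on any ball. For each $n$, this space therefore contains some $u_n$ with $\sup|\widehat{u_n}|=1$ and $\widehat{u_n}(m)=0$ for $|m|\le n$.

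Choose $k_n\in S$ with $|\widehat{u_n}(k_n)|\ge1/2$, so that $|k_n|>n$. Along a subsequence, $e(-\sprod{k_n}{\cdot})u_n$ converges to a distribution $u'$ which has bounded coefficients and vanishes on $\omega$. Its spectrum $S'$ contains $0$.

Fix $c\in Z_S$. If $m\in S'$, then $k_n+m\in S$ for large $n$. Hence $m\in V$ and
\[
Q(m)+2\sprod{B(k_n+c)}{m}=0\qquad\text{for large }n.
\]
These are affine equations in $k_n$, so finitely many of them imply the others. They all hold for $n\ge n_0$, and $S'$ is a cluster. By minimality $S'$ spans $V$. Thus $\sprod{B(k_n-k_{n_0})}{v}=0$ for all $v\in V$, and in particular $Q(k_n-k_{n_0})=0$. By anisotropy $k_n=k_{n_0}$, which contradicts $|k_n|>n$.
\end{proof}

\section{Symplectic matrices of infinite order}\label{sec_atoms}

\begin{proof}[Proof of Theorem \ref{thm_atoms}]
Let $\psi_N$ be normed eigenvectors of $M=M_N(A)$ giving $\mu$, where $N$ runs through a sequence that we refine freely. Let $p=2$ in general, and let $p\ge2$ be arbitrary if the eigenvalues of $A$ have modulus one. It is enough to show that $\mu(Y)\le1/p$ for every finite set $Y\subset\T^{2d}$. The last assertion of the theorem then follows from \cite[thm.~1.1]{FD26} and the invariance of $\delta_0$. Fix an integer $L\ge2$.

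\medskip\noindent\textit{Step 1: choice of times.} We claim that there are $n,n'\in\Z^{2d}$ and integers $t_1,\dots,t_p$ depending on $N$ such that
\begin{equation}\label{eq_times}
\frac{\sigma(n,C^{t_j-t_i}n')}{N}\longrightarrow\alpha_{ij}\quad\text{with}\quad0<|\alpha_{ij}|<\frac1L\qquad\text{for }i<j.
\end{equation}
Up to sign, the entries of $C^t$ are the numbers $\sigma(n,C^tn')$ with $n,n'$ in the standard basis. The largest absolute value of an entry is unbounded for $t\ge0$, and is multiplied by at most a constant $\kappa$ at each step. For $p=2$, let $t_1=0$ and let $t_2$ be the first time when it exceeds $N/(2\kappa L)$. It is then at most $N/(2L)$, and \eqref{eq_times} holds along a subsequence.

If the eigenvalues have modulus one, they are roots of unity by Kronecker's theorem. Some power $C^q$ is then unipotent, and $C^q\ne I$. So for some $n,n'$ the function $s\mapsto\sigma(n,C^{qs}n')$ is a polynomial with leading term $bs^D$, where $D\ge1$. The times $t_i=qi\lfloor\eta N^{1/D}\rfloor$ give $\alpha_{ij}=b\eta^D(j-i)^D$, and we take $\eta>0$ small.

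\medskip\noindent\textit{Step 2: almost orthogonality.} For $y\in Y$, let $f_y$ be smooth, with $0\le f_y\le1$ and $f_y(y)=1$, and supported in the ball of radius $\gamma$ about $y$. We take $\gamma$ so small that these balls are disjoint. Write $X\approx X'$ if $\lim_{\gamma\to0}\limsup_N\norm{X-X'}=0$. Fix $i<j$ and $y,y'\in Y$, let $t=t_j-t_i$, and set
\begin{align*}
G&=\Op^w_N(f_y),&U&=e(-\sprod{n}{y})\,T(n),\\
G'&=M^{-t}\Op^w_N(f_{y'})M^t,&V&=e(-\sprod{n'}{y'})\,T(C^tn').
\end{align*}
By \eqref{eq_egorov} and \eqref{eq_calculus}, we have $UG\approx G\approx GU$ and $VG'\approx G'$. For $0<|s|<L$, we get
\[
GV^sG\approx GUV^sG\approx e(s\alpha_{ij})\,GV^sUG\approx e(s\alpha_{ij})\,GV^sG.
\]
Since $e(s\alpha_{ij})\ne1$, this forces $GV^sG\approx0$. The average $\Pi=\frac1L\sum_{s=0}^{L-1}V^s$ therefore satisfies $G\Pi\Pi^*G\approx G^2/L$. As $GG'\approx G\Pi G'$, we obtain
\[
\limsup_{\gamma\to0}\limsup_N\norm{GG'}\le L^{-1/2}.
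\]

\medskip\noindent\textit{Step 3: conclusion.} Let $f=\sum_{y\in Y}f_y$ and $F_i=M^{-t_i}\Op^w_N(f)M^{t_i}$. Since $\psi_N$ is an eigenvector, $\sprod{F_i^2\psi_N}{\psi_N}$ tends to $\int f^2\,d\mu\ge\mu(Y)$. If $\Phi\psi=(F_i\psi)_{i\le p}$, then $\Phi^*\Phi=\sum_iF_i^2$, while $\Phi\Phi^*$ is the block matrix $(F_iF_j)$. Schur's test gives $\norm{\sum_iF_i^2}\le\max_i\sum_j\norm{F_iF_j}$. Letting $N\to\infty$ and then $\gamma\to0$, we find
\[
p\,\mu(Y)\le1+p\,|Y|^2L^{-1/2}.
\]
It remains to let $L\to\infty$.
\end{proof}

\section{An arithmetic lemma}\label{sec_arith}

We need small roots for several quadratic congruences with a common modulus. That the Chinese remainder theorem spreads out the roots of a congruence is the idea behind the equidistribution theorems of Hooley \cite{Hoo64} and of Kowalski and Soundararajan \cite{KS21}, the latter being used in \cite{FD26}. Since we are free to choose the modulus, an elementary argument is enough.

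\begin{lemma}\label{lem_roots}
Let $F_1,\dots,F_s\in\Z[y]$ have degree $2$, and let $q\ge1$ and $\delta>0$. There are arbitrarily large integers $L\equiv1\pmod q$ such that each $F_j$ has a root $y_j\in\Z$ modulo $L$ with $|y_j|\le\delta L$.
\end{lemma}

\begin{proof}
We may assume that $q$ is divisible by $8$, by the leading coefficients of the $F_j$ and by their nonzero discriminants. Let $p\equiv1\pmod q$ be prime. Then each $F_j$ has two distinct roots modulo $p^2$. Indeed, a nonzero discriminant is a nonzero square modulo $p$ by quadratic reciprocity, and Hensel's lemma applies. If the discriminant is zero, we take the double root $y_0$ and $y_0+p$.

Fix an integer $H>2/\delta$, with $H\ge3$, and distinct primes $p_{j,i}\equiv1\pmod q$ larger than $2H$, for $j\le s$ and $i\le H$. We take
\[
L=p_0\prod_{j,i}p_{j,i}^2,
\]
where $p_0\equiv1\pmod q$ is a further prime. Each $F_j$ has roots modulo $L$.

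Let $p=p_{j,i}$, and let $t_p$ be the difference of the two chosen roots of $F_j$ modulo $p^2$. In a root $y$ of $F_j$ modulo $L$, switch the residue modulo $p^2$ from the first root to the second, and keep the residue modulo $L/p^2$. This adds $t_pu_p/p^2$ to $y/L\in\T$, where $u_p$ is the inverse of $L/p^2$ modulo $p^2$.

As $u$ runs through the units modulo $p^2$, the point $t_pu/p^2\in\T$ runs through all the reduced fractions of denominator $p$, or through all those of denominator $p^2$. Since $p>2H$, one of them lies in $[1/H,2/H]$. Prescribing $u_p$ amounts to prescribing an invertible class for $p_0$ modulo $p^2$. By the Chinese remainder theorem and Dirichlet's theorem, there are thus arbitrarily large $p_0$ for which $t_pu_p/p^2\in[1/H,2/H]$ modulo $1$ for all the primes $p=p_{j,i}$.

Switching successively at $p_{j,1},\dots,p_{j,H}$, we move $y/L$ by at least one full turn, in steps of length at most $2/H$. One of the roots obtained has $y/L$ within $\delta$ of $0$ in $\T$.
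\end{proof}

\section{Parabolic symplectic matrices}\label{sec_parabolic}

\subsection{Local limits of level sets}

Let $\Sigma_n\subset\vartheta_n+\Z^d$ be level sets of levels $N_n\to\infty$, defined by numbers $E_n\in[0,2N_n)$. After an extraction, we assume that $E_n/N_n\to\varepsilon$, and we set
\[
\rho_n=E_n-\varepsilon N_n.
\]
Let $\Omega=\{0,1\}^{\Z^d}$ be the compact space of subsets of $\Z^d$. The next lemma also applies along any subsequence.

\begin{lemma}\label{lem_local}
Let $k_n\in\vartheta_n+\Z^d$. Suppose that $k_n/N_n\to\xi$ in $\R^d$ and that $\Sigma_n-k_n\to S\ne\emptyset$ in $\Omega$. Put $c_n=k_n-N_n\xi$.
\begin{enumerate}
\item[(a)] $S$ is a cluster, and for large $n$ we have $c_n\in Z_S$ and $k_n+S\subset\Sigma_n$.
\item[(b)] $S$ belongs to a countable subset of $\Omega$ depending only on $B$.
\item[(c)] If $\deg S\le1$, then $R_S(c_n)=\rho_n$ for large $n$.
\item[(d)] If $S$ is isolated, then $\xi$ belongs to a countable set depending only on $S$ and $\varepsilon$.
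\end{enumerate}
\end{lemma}

\begin{proof}
For $m,m'\in\Z^d$ we have
\begin{equation}\label{eq_difference}
Q(k_n+m)-Q(k_n+m')=Q(c_n+m)-Q(c_n+m')+2N_n\sprod{B\xi}{m-m'}.
\end{equation}
Let $m,m'\in S$. For large $n$, the left-hand side lies in $2N_n\Z$. The difference $Q(c_n+m)-Q(c_n+m')$ is affine in $c_n$, and $c_n=o(N_n)$, so it is $o(N_n)$. It follows that $\sprod{B\xi}{m-m'}\in\Z$, and then that $Q(c_n+m)=Q(c_n+m')$ for large $n$. Finitely many of these affine equations imply the others, so $c_n\in Z_S$ for large $n$.

Fix $m_0\in S$ and $c\in Z_S\cap\Q^d$. Let $\Lambda$ be the group generated by $S-S$, and let
\[
S^*=\{m\in m_0+\Lambda\mid Q(m+c)=Q(m_0+c)\}\supset S.
\]
Since $c_n-c\in W_S$, the function $m\mapsto Q(m+c_n)-Q(m+c)$ is constant on $m_0+\Lambda$. So $Q(m+c_n)$ is constant on $S^*$. Moreover $\sprod{B\xi}{v}\in\Z$ for $v\in\Lambda$. Thus \eqref{eq_difference} with $m'=m_0$ gives $k_n+S^*\subset\Sigma_n$ for large $n$, whence $S^*=S$. This proves (a). It also proves (b), as there are countably many triples $(m_0,\Lambda,c)$.

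Suppose now that $R_S$ is affine, with linear part $\ell:W_S\to\R$. The equations $\sprod{B\zeta}{v}=\sprod{B\xi}{v}$, for $v\in\Lambda$, have integer coefficients and the real solution $\zeta=\xi$. They thus have a solution $\zeta\in\Q^d$, and $\xi-\zeta\in W_S$. For large $n$ the point $k_n-N_n\zeta=c_n+N_n(\xi-\zeta)$ belongs to $Z_S$. We compute
\[
s_n:=\frac{E_n-R_S(k_n-N_n\zeta)}{N_n}
\]
in two ways. Expanding $Q(k_n+m_0-N_n\zeta)$ gives
\[
s_n=\frac{E_n-Q(k_n+m_0)}{N_n}+\sprod{\zeta}{2B(k_n+m_0)}-N_nQ(\zeta).
\]
The first term is an integer and $2B(k_n+m_0)\in\Z^d$, so the $s_n$ are rationals with a common denominator. On the other hand $R_S(c_n)=o(N_n)$, so
\[
s_n=\frac{E_n-R_S(c_n)}{N_n}-\ell(\xi-\zeta)\longrightarrow\varepsilon-\ell(\xi-\zeta).
\]
Hence $s_n$ equals its limit for large $n$, which is (c). We also get $\ell(\xi-\zeta)\in\varepsilon+\Q$. If $S$ is isolated, then $\ell$ is injective, and (d) follows.
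\end{proof}

\subsection{The form of the semiclassical measures}

\begin{proposition}\label{pro_necessary}
Every $\mu\in\SM(P_B)$ has the form given in Theorem \ref{thm_main}.
\end{proposition}

\begin{proof}
Take $\Sigma_n$ and $a_n$ as in Lemma \ref{lem_model}, with $E_n/N_n\to\varepsilon$.

\medskip\noindent\textit{Step 1: decomposition into $S$-measures.} For $k\in\vartheta_n+\Z^d$, the point
\[
z_n(k)=(\Sigma_n-k,\ k/N_n)\in\Omega\times\T^d
\]
only depends on $k$ modulo $N_n$. For $m,m'\in\Z^d$, consider the complex measure
\[
\Theta^n_{m,m'}=\sum_{k\bmod N_n}a_n(k+m)\overline{a_n(k+m')}\,\delta_{z_n(k)}.
\]
Its total variation is at most $1$. After a diagonal extraction, $\Theta^n_{m,m'}\to\Theta_{m,m'}$ for all $m,m'$. The limits have the following properties.
\begin{itemize}
\item They form a positive semidefinite matrix of measures. In particular $|\Theta_{m,m'}|\le\frac12(\Theta_{m,m}+\Theta_{m',m'})$.
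\item $\Theta_{m,m'}$ is carried by the closed set $\{(S,\xi)\mid m,m'\in S\}$.
\item $\Theta_{m+v,m'+v}$ is the image of $\Theta_{m,m'}$ under $(S,\xi)\mapsto(S+v,\xi)$. This follows from the change of variable $k\mapsto k+v$, since $v/N_n\to0$.
\item $\int e(\sprod{l}{x})g(\xi)\,d\mu=\int g(\xi)\,d\Theta_{0,l}$, by \eqref{eq_model}.
\end{itemize}
Let $\CL$ be the set of limits of convergent sequences $(z_n(k_n))_n$, taken along the whole sequence of indices. It is closed. It contains the support of each $\Theta_{m,m}$, because an open set charged by $\Theta_{m,m}$ is charged by $\Theta^n_{m,m}$ for all large $n$. If $(S,\xi)\in\CL$ and $S\ne\emptyset$, then Lemma \ref{lem_local} applies, once $k_n$ is changed by an element of $N_n\Z^d$ so that $k_n/N_n$ tends to a given lift of $\xi$. By parts (a) and (b) of the lemma, all the $\Theta_{m,m'}$ are carried by countably many sets $\{S\}\times\T^d$, where $S$ is a cluster.

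Put $K^S_{m,m'}(Y)=\Theta_{m,m'}(\{S\}\times Y)$, so that $K^{S+v}_{m+v,m'+v}=K^S_{m,m'}$. Among the clusters with $K^S\ne0$, choose a set $\mathcal R$ of representatives modulo translation. Then
\[
\int e(\sprod{l}{x})g(\xi)\,d\mu=\sum_{S\in\mathcal R}\ \sum_{m\in\Z^d/\Gamma_S}\int g\,dK^{S-m}_{0,l}=\sum_{S\in\mathcal R}\ \sum_{m\in\Z^d/\Gamma_S}\int g\,dK^S_{m,m+l}.
\]
The case $l=0$, $g=1$ shows that $\lambda_S=\sum_{m\in\Z^d/\Gamma_S}K^S_{m,m}$ is finite. So $K^S$ is an $S$-kernel, and $\mu=\sum_{S\in\mathcal R}\mu_S$, where $\mu_S$ is the associated $S$-measure.

\medskip\noindent\textit{Step 2: compatibility.} If $S\in\mathcal R$ and $\xi\in\supp\lambda_S$, then $(S,\xi)\in\CL$. Given finitely many such pairs, parts (a) and (c) of Lemma \ref{lem_local} show that \eqref{eq_compatible} holds with $\Sigma=\Sigma_n$ and $\rho=\rho_n$, for any large $n$.

\medskip\noindent\textit{Step 3: isolated clusters.} Let $S\in\mathcal R$ be isolated. For $v\in\Gamma_S$ and $c\in Z_S$ we have $c+v\in Z_S$ and $R_S(c+v)=R_S(c)$, so $\Gamma_S=0$. By Lemma \ref{lem_local}(d), $\lambda_S$ is purely atomic. Fix an atom, a lift $\xi\in\R^d$ of it, and a sequence with $k_n/N_n\to\xi$ and $\Sigma_n-k_n\to S$. Lemma \ref{lem_local}(c) gives
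\begin{equation}\label{eq_unique}
k_n=N_n\xi+R_S^{-1}(\rho_n)\qquad\text{for large }n.
\end{equation}

There is a neighborhood $\mathcal U$ of $(S,\xi)$ such that, for large $n$, $z_n(k)\in\mathcal U$ implies $k\equiv k_n$ modulo $N_n$. Otherwise we could find, along a subsequence, points $k'_n\not\equiv k_n$ with $z_n(k'_n)\to(S,\xi)$. Suitable representatives of them would also satisfy \eqref{eq_unique}, which is absurd.

So on $\mathcal U$ the measure $\Theta^n_{m,m'}$ reduces to the single term $k=k_n$. Choose a subsequence along which $a_n(k_n+m)$ has a limit $b_m$ for every $m$. Then $K^S_{m,m'}(\{\xi\})=b_m\overline{b_{m'}}$, and in particular $b\in\ell^2(S)$. With $u_{S,\xi}=\sum_mb_me(\sprod{m}{\cdot})$ we obtain
\[
\mu_S=\sum_\xi|u_{S,\xi}|^2\Leb_x\otimes\,\delta_\xi,
\]
the sum being over the atoms of $\lambda_S$. We let $\mathcal I$ be the set of non-isolated $S\in\mathcal R$, and $\mathcal J$ the set of the pairs $(S,\xi)$ just considered. Conditions (i) and (ii) hold.

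\medskip\noindent\textit{Step 4: condition (iii).} Let $(S,\xi)$ and $(S',\xi)$ belong to $\mathcal J$, with $S\ne S'$. Using the same lift of $\xi$ for both, \eqref{eq_unique} gives
\[
k_n-k'_n=R_S^{-1}(\rho_n)-R_{S'}^{-1}(\rho_n)\qquad\text{for large }n.
\]
If this sequence were eventually equal to a constant $v$, we would have $S'=\lim(\Sigma_n-k'_n)=S+v$. This is excluded by the choice of $\mathcal R$. So $\rho_n$ is not eventually constant, and by Lemma \ref{lem_local}(c) no cluster of $\mathcal R$ has degree $0$. Then $S$ and $S'$ have degree $1$, and $k_n-k'_n$ equals $\rho_n(w_S-w_{S'})$ plus a constant. Hence $w_S\ne w_{S'}$.
\end{proof}

\subsection{Construction of the eigenvectors}

\begin{proposition}\label{pro_sufficient}
Let $(S_j,\xi_j)_{1\le j\le s}$ be compatible pairs, not necessarily distinct. Suppose that those for which $S_j$ is isolated satisfy condition (iii) of Theorem \ref{thm_main}. Let $u_j$ be trigonometric polynomials with spectrum in $S_j$ and $\sum_j\norm{u_j}^2=1$. Then
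\[
\sum_{j=1}^s|u_j|^2\Leb_x\otimes\,\delta_{\xi_j}\in\SM(P_B).
\]
\end{proposition}

\begin{proof}
Let $\Sigma_0$, $k_j$, $c_j$, $\rho$ satisfy \eqref{eq_compatible}, where $\Sigma_0$ has parameters $N_0$, $\vartheta$, $E_0$.

\medskip\noindent\textit{Step 1: reduction to distinct rational points.} We keep $\Sigma_0$ and the $k_j$ fixed, and let $(\rho,c_1,\dots,c_s)$ vary in
\[
\mathcal X=\{(\rho,c_1,\dots,c_s)\mid c_j\in Z_{S_j}\text{ for all }j,\ \ R_{S_j}(c_j)=\rho\text{ if }\deg S_j\le1\}.
\]
This is a nonempty rational affine space. Each of its points gives a solution of \eqref{eq_compatible}, with $\xi_j=(k_j-c_j)/N_0$.

Suppose that initially $\xi_j=\xi_{j'}$ in $\T^d$, with $j\ne j'$. We claim that $c_j-c_{j'}$ is not constant on $\mathcal X$. If one of the two clusters, say $S_j$, is not isolated, then $c_j$ can be moved alone. Indeed, either $\deg S_j=2$ and $c_j$ is free in $Z_{S_j}$, or $R_{S_j}$ is affine with fibers of positive dimension. If both clusters are isolated, then by (iii) no cluster has degree $0$, so $\rho$ takes all real values on $\mathcal X$. In that case $c_j-c_{j'}$ equals $\rho(w_{S_j}-w_{S_{j'}})$ plus a constant, and the claim follows.

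Hence there are rational points of $\mathcal X$, arbitrarily close to the initial one, for which the $\xi_j$ are distinct in $\T^d$. Since $\SM(P_B)$ is closed, we may assume that $\rho$ and the $c_j$ are rational, and that the vectors $\xi_j=(k_j-c_j)/N_0\in\Q^d$ are distinct modulo $\Z^d$.

\medskip\noindent\textit{Step 2: raising the level.} If $\deg S_j=2$, choose $v_j\in W_{S_j}\cap\Z^d$ with $Q(v_j)\ne0$. Otherwise let $v_j=0$. The polynomial
\[
f_j(t)=R_{S_j}(c_j+tv_j)-\rho\in\Q[t]
\]
has degree $2$ in the first case and is zero in the second. Let $D$ be a common denominator of the coefficients of the $f_j$, the coordinates of the $\xi_j$ and the numbers $Q(\xi_j)$. Put $q=2N_0D$.

We apply Lemma \ref{lem_roots} to the nonzero polynomials $Df_j(qy)$, with $\delta\to0$, and take $y_j=0$ when $f_j=0$. This gives a sequence of integers $L\to\infty$, and integers $y_j$ depending on $L$, such that
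\[
L\equiv1\pmod q,\qquad Df_j(qy_j)\in L\Z,\qquad y_j/L\to0.
\]
Define
\[
N=N_0L,\qquad E=\rho+L(E_0-\rho),\qquad k'_j=c_j+N\xi_j+qy_jv_j.
\]
Then $k'_j/N\to\xi_j$. Also $k'_j-k_j=(L-1)N_0\xi_j+qy_jv_j\in\Z^d$, so $k'_j\in\vartheta+\Z^d$. Since $L$ is odd, we still have $B\vartheta+\frac N2\beta\in\Z^d$. We claim that the level set $\Sigma$ with parameters $N$, $\vartheta$, $E$ contains every $k'_j+S_j$.

Let $m\in S_j$. Expanding $Q(k'_j+m)$ and $Q(k_j+m)=Q(c_j+m+N_0\xi_j)$, we find
\[
Q(k'_j+m)-LQ(k_j+m)=R_{S_j}(c_j+qy_jv_j)-LR_{S_j}(c_j)+2Nqy_j\sprod{B\xi_j}{v_j}+NN_0(L-1)Q(\xi_j).
\]
The last two terms belong to $2N\Z$, and $LQ(k_j+m)\equiv LE_0\pmod{2N}$. Therefore
\[
Q(k'_j+m)-E\equiv\Delta_j\pmod{2N},\qquad\text{where }\Delta_j=f_j(qy_j)-Lf_j(0).
\]
On the one hand, $\Delta_j=(f_j(qy_j)-f_j(0))-(L-1)f_j(0)$ belongs to $(q/D)\Z=2N_0\Z$. On the other hand, $D\Delta_j\in L\Z$. Since $L$ is prime to $2N_0D$, we get $\Delta_j\in2N\Z$, which proves the claim.

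\medskip\noindent\textit{Step 3: the eigenvectors.} For $k\in\vartheta+\Z^d$, let
\[
a(k)=\sum_{j=1}^s\sum_{z\in\Z^d}\widehat{u_j}(k-k'_j-Nz).
\]
This function is $N\Z^d$-periodic and supported in $\Sigma$. As the $\xi_j$ are distinct in $\T^d$, the smallest distance between the supports of two different terms tends to infinity with $L$. So $a$ has norm one for large $L$, and
\[
\sum_{k\bmod N}a(k)\overline{a(k+l)}\,g(k/N)\longrightarrow\sum_{j=1}^sg(\xi_j)\sum_m\widehat{u_j}(m)\overline{\widehat{u_j}(m+l)}.
\]
The inner sum is $\int e(\sprod{l}{x})|u_j|^2\,dx$, and Lemma \ref{lem_model} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
One implication is Proposition \ref{pro_necessary}. Conversely, let $\mu$ satisfy (i), (ii) and (iii). Keep finitely many terms of the two sums, truncate the Fourier series of each $u_j$, approximate each $\mu_i$ by Lemma \ref{lem_approx}, and normalize. This exhibits $\mu$ as a limit of measures to which Proposition \ref{pro_sufficient} applies. Since $\SM(P_B)$ is closed, it contains $\mu$.
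\end{proof}

\subsection{Quantum limits}

\begin{proof}[Proof of Theorem \ref{thm_regularity}]
By Step 1 of the proof of Proposition \ref{pro_necessary}, a semiclassical measure is a countable sum of $S$-measures. So the first assertion follows from Lemma \ref{lem_dimension}.

Let $V\subset\Q^d$ be a subspace of dimension $r$ on which $Q$ vanishes. Then $S=V\cap\Z^d$ is a cluster with $0\in Z_S$ and $\Gamma_S=S$. The pair $(S,0)$ satisfies \eqref{eq_compatible} with $N=2$, $\vartheta=k=c=0$ and $E=\rho=0$. Apply Proposition \ref{pro_sufficient} to $u=|\Phi|^{-1/2}\sum_{m\in\Phi}e(\sprod{m}{\cdot})$, where $\Phi$ is a large cube in the lattice $S$. As $\Phi$ grows, the Fourier coefficients of $|u|^2$ tend to the indicator function of $S$. So the Haar measure of the subtorus $S^\perp$, which has dimension $d-r$, is a quantum limit.

Suppose now that $r=0$. By Lemma \ref{lem_dimension}, a quantum limit $\nu$ is a countable sum of measures $|u|^2\Leb$, where the spectrum of $u\in L^2$ is a cluster. Lemma \ref{lem_uc} gives $\nu(\omega)>0$. The function $\nu\mapsto\nu(\omega)$ is lower semicontinuous on the compact set of quantum limits. It thus attains its minimum, which is positive.
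\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
For $m\in\Z^d$ we have $Q(\vartheta_1+m)-Q(\vartheta_1)\equiv\sprod{\beta}{m}+Q(m)\equiv0\pmod 2$. So the whole coset $\vartheta_1+\Z^d$ is a level set of level $1$, and the first condition in \eqref{eq_compatible} always holds with $k_j=\vartheta_1$. The first point follows from Proposition \ref{pro_sufficient} and the closedness of $\SM(P_B)$.

For the second point, write
\[
f=\gamma+\sum_{\pm m\ne0}2|\widehat f(m)|\bigl(1+\cos(2\pi\sprod{m}{x}+\phi_m)\bigr),\qquad\gamma\ge0,
\]
where the sum is over pairs of opposite vectors. Every term, including $\gamma$, is of the form $|u|^2$, where $u$ has its spectrum in a set $S=\{0,m\}$ with $m\neq0$. This set is a cluster, with $Z_S=-m/2+W_S$ and $R_S(-m/2+w)=Q(m)/4+Q(w)$. Since $W_S\ne0$ and this expression is even in $w$, the cluster is not isolated.

If $\deg S\le1$, then $Q$ vanishes on $W_S$. So $W_S$ is contained in its orthogonal for $Q$, which is $\R m$ because $\det B\neq0$. This forces $Q(m)=0$ and $R_S=0$. The pairs $(\{0,m\},\vartheta_1+m/2)$ are therefore compatible, with $N=1$ and $\rho=0$, and Theorem \ref{thm_main} applies with $\mathcal J=\emptyset$.

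For the third point, a non-isolated cluster lies on a line and on an ellipse, so it has at most two points. By (ii), the isolated clusters of a given measure lie on translates of a single ellipse. All the clusters involved thus have at most $n_0$ points, for some $n_0$. If the spectrum of $u$ has at most $n_0$ points, the Fourier coefficients of $|u|^2$ have $\ell^1$ norm at most $n_0\norm u^2$. We conclude with Lemma \ref{lem_dimension}.
\end{proof}

\begin{remark}\label{rem_d1}
Let $d=1$ and $B=b>0$. Up to translation, the clusters are $\{0\}$ and the sets $\{0,m\}$ with $m\ge1$. The first one has degree $2$, carries the measures $\Leb_x\otimes\lambda$, and can be added to any compatible family with any $\xi$. The others are isolated, with $R_S=bm^2/4$. By \eqref{eq_compatible} and \eqref{eq_difference}, a compatible family contains only one value of $m$, and the corresponding points satisfy $bm\xi\in\Z$.

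Conversely, all the pairs $(\{0,m\},\frac{l}{bm})$ are compatible. Take $N=bm^2$, $\vartheta=m/2$ and $k_l=(l-\frac12)m$, so that $Q(k_l)=bm^2/4+Nl(l-1)$ and $k_l+m=k_{l+1}$. Hence $\SM(P_b)$ consists of the probability measures
\[
\Leb_x\otimes\lambda+\sum_{l=0}^{bm-1}|a_l+a'_le(mx)|^2\Leb_x\otimes\,\delta_{l/bm},
\]
which is \cite[thm.~1.2]{FD26}.
\end{remark}

\begin{remark}\label{rem_congruence}
Let $d=2$, $B=I$ and $u=3^{-1/2}(1+e(x_1)+e(3x_1+7x_2))$. The three frequencies lie on a circle, so $|u|^2\Leb_x\otimes\,\delta_\xi$ is semiclassical for some $\xi$ by Corollary \ref{cor_examples}. For $\xi=0$ this measure is still invariant, but it is not semiclassical.

Indeed, if $(S,0)$ satisfies \eqref{eq_compatible}, then $Z_S$ contains a point $c\in\frac12\Z^2$. Let $l$ be one of the six vectors $\pm(1,0)$, $\pm(2,7)$, $\pm(3,7)$. If $m$ and $m+l$ belong to $S$, then $2\sprod{m+c}{l}=-|l|^2$, so $2(m_1+c_1)\equiv-l_1\pmod 7$. For a given $m$, this holds for at most one of the six vectors. By Theorem \ref{thm_main} and \eqref{eq_domination}, every semiclassical measure of the form $\nu\otimes\delta_0$ therefore satisfies
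\[
|\widehat\nu(1,0)|+|\widehat\nu(2,7)|+|\widehat\nu(3,7)|\le\tfrac12.
\]
For $\nu=|u|^2\Leb$ the left-hand side equals $1$.
\end{remark}

\begin{thebibliography}{AFM15}
\bibitem[AFM15]{AFM15} N. Anantharaman, C. Fermanian-Kammerer and F. Maci\`a. Semiclassical completely integrable systems: long-time dynamics and observability via two-microlocal Wigner measures. \textit{Amer. J. Math.} (2015).
\bibitem[AM14]{AM14} N. Anantharaman and F. Maci\`a. Semiclassical measures for the Schr\"odinger equation on the torus. \textit{J. Eur. Math. Soc.} (2014).
\bibitem[BD03]{BD03} F. Bonechi and S. De Bi\`evre. Controlling strong scarring for quantized ergodic toral automorphisms. \textit{Duke Math. J.} (2003).
\bibitem[BLR92]{BLR92} C. Bardos, G. Lebeau and J. Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \textit{SIAM J. Control Optim.} (1992).
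\bibitem[BS01]{BS01} I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. \textit{Electron. J. Probab.} (2001).
\bibitem[DJ24]{DJ24} S. Dyatlov and M. J\'ez\'equel. Semiclassical measures for higher-dimensional quantum cat maps. \textit{Ann. Henri Poincar\'e} (2024).
\bibitem[FD26]{FD26} V. Ferrari-Dominguez. Semiclassical measures for quantized elliptic and parabolic symplectic linear maps of the multidimensional torus. arXiv:2610.26382 (2026).
\bibitem[FN04]{FN04} F. Faure and S. Nonnenmacher. On the maximal scarring for quantum cat map eigenstates. \textit{Comm. Math. Phys.} (2004).
\bibitem[FND03]{FND03} F. Faure, S. Nonnenmacher and S. De Bi\`evre. Scarred eigenstates for quantum cat maps of minimal periods. \textit{Comm. Math. Phys.} (2003).
\bibitem[HB80]{HB80} J. H. Hannay and M. V. Berry. Quantization of linear maps on a torus -- Fresnel diffraction by a periodic grating. \textit{Physica D} (1980).
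\bibitem[Hoo64]{Hoo64} C. Hooley. On the distribution of the roots of polynomial congruences. \textit{Mathematika} (1964).
\bibitem[Jaf90]{Jaf90} S. Jaffard. Contr\^ole interne exact des vibrations d'une plaque rectangulaire. \textit{Portugal. Math.} (1990).
\bibitem[Jak97]{Jak97} D. Jakobson. Quantum limits on flat tori. \textit{Ann. of Math.} (1997).
\bibitem[KS21]{KS21} E. Kowalski and K. Soundararajan. Equidistribution from the Chinese Remainder Theorem. \textit{Adv. Math.} (2021).
\bibitem[Riv11]{Riv11} G. Rivi\`ere. Entropy of semiclassical measures for symplectic linear maps of the multidimensional torus. \textit{Int. Math. Res. Not.} (2011).
\end{thebibliography}

\end{document}
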